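\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\epss}{\varepsilon_s}
\newcommand{\epsin}{\varepsilon_{in}}
\newcommand{\Om}{\Omega}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\Lk}{\mathbf{L}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Wb}{\mathbf{W}}
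\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\Go}{\mathbf{G}_o}
\newcommand{\Kint}{\mathbf{K}_{int}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bfseries Stabilization of a moving interface in continuous
sedimentation: a short proof by reduction to the bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Amirat, Andrieu, Bajodek and Valentin showed that a forwarding feedback
exponentially stabilizes the linearized model of a continuous settler, under
a small-gain condition. We give a short, self-contained proof of their
theorem in full. The input can be read off the state at the inlet, so
well-posedness can be proved without reference to the forwarding kernel, and
the resolvent equation is a square linear system of size five. When the
forwarding coordinate is zero, the weakly hyperbolic zone empties in finite
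time. Stability then follows from one $L^2$ estimate on the sediment bed,
with no input. As a by-product, the small-gain condition can be replaced by a
pointwise inequality on the stationary profile.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a continuous settler, solid particles fall through a liquid and pile up in
a bed, which is drained from below. The operator wants to hold the top of the
bed at a given level by acting on the drain. Amirat, Andrieu, Bajodek and
Valentin~\cite{AABV} describe this surface as a shock in a $2\times2$ system
of balance laws. After linearization, the plant consists of a Jordan block
above the shock, a strictly hyperbolic system below it, and an ODE for the
displacement $\eta$ of the shock. They construct a linear functional $w$ of
the state and feed it back. Their main result \cite[Theorem~18]{AABV} states
that the closed loop is well posed, that $w$ decays at a prescribed rate, and
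that the whole state decays exponentially under a small-gain condition.

Their proof rests on an input-to-state stability (ISS) inequality for both
zones, with gains for $\eta$, $\dot\eta$, the input $u$ and $\dot u$, and on
a second version of it in the variable $w$. For well-posedness, they
approximate states by hand to show that the domain is dense, and solve the
resolvent equation by two nested contractions. All of these steps can be
avoided. For stability, the reason is the following.

\begin{quote}
\emph{On the invariant hyperplane $w=0$ the input vanishes, and after one
transit time nothing is left above the shock. Only the unforced bed has to be
estimated.}
\end{quote}

This note makes three contributions.
\begin{enumerate}[label=(\arabic*),leftmargin=2em,itemsep=2pt]
\item We obtain the closed loop as a restriction of the plant driven by
$\dot u=-\kappa u$. For this larger system, a rough energy estimate gives
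uniqueness for the resolvent equation, and linear algebra gives existence
(Section~\ref{sec:wp}).
\item We reduce exponential stability to that of the unforced bed, where the
small-gain condition applies directly (Section~\ref{sec:stab}). No ISS
inequality and no strict Lyapunov functional for the Jordan block are needed.
This completes the proof.
\item We use the same reduction to prove stability under a different
condition, which contains no Lyapunov weight (Section~\ref{sec:energy}). This
is an addition to \cite{AABV} and is not part of the proof of their theorem.
\end{enumerate}
The local existence theorem of \cite{AABV} for the nonlinear model is
independent of their stabilization theorem, and we do not revisit it.

The argument relates to earlier work as follows.
\begin{itemize}[leftmargin=1.5em,itemsep=2pt]
\item \emph{The design.} The plant, the feedback and the small-gain condition
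are those of \cite{AABV}. So are the integration by parts in
Lemma~\ref{lem:fwd} and the bounds on the two coupling terms in
Section~\ref{ssec:bed}. We prove them again, and use no result of \cite{AABV}.
\item \emph{Forwarding.} The method is due to Mazenc and Praly~\cite{MP}; see
\cite{MAA} for a Lyapunov version for PDEs. Natarajan~\cite{Nat} uses a
Sylvester equation to decouple the generator of a PDE--ODE cascade, which is
closer to our point of view.
\item \emph{Hyperbolic boundary problems.} Weighted $L^2$ norms and the
Lumer--Phillips theorem are the standard tools for their well-posedness
\cite[Appendix~A]{BC}.
\item \emph{Transonic and hydraulic shocks.} In the work of Luo, Rauch, Xie
and Xin \cite{LRXX,RXX}, perturbations leave the supersonic region in finite
time and an energy decays in the subsonic one. We use the first idea in
Lemma~\ref{lem:red} and the second in Section~\ref{sec:energy}. That section
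also uses Alinhac's good unknown~\cite{Ali}, as is done for hydraulic shocks
in \cite{YZ}.
\end{itemize}

Our notation follows \cite{AABV}, except that $a=z_s^*$ is the target level,
$b=z_b$ is the bottom, and $\ell=b-a$. Primes denote $x$-derivatives, except
on the constitutive laws $\sigma_e$ and $\Rc$. The letter $C$ stands for a
constant, independent of time and of the state, that may change from line to
line.

\section{Problem statement}
\label{sec:problem}

\subsection{The linearized plant}

Let $\Om_1=(0,a)$ and $\Om_2=(a,b)$. The unknowns are
$Y^{(1)}=(Y_1,Y_2)^\top$ on $\Om_1$, $Y^{(2)}=(Y_3,Y_4)^\top$ on $\Om_2$, and
$\eta\in\R$. With $Y_o\triangleq(Y_1,Y_2,Y_4)^\top(a)$, they satisfy
\begin{equation}\label{eq:plant}
\left\{\begin{aligned}
 \partial_tY^{(1)}&=-\Ab_1\partial_xY^{(1)}+\Bb_1Y^{(1)}+\Db_1u,\\
 \partial_tY^{(2)}&=-\Ab_2\partial_xY^{(2)}+\Bb_2Y^{(2)}+\Db_2u
   +\Cb_\eta\eta+\Cb_o\Go Y_o,\\
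 \dot\eta&=\Go Y_o,
\end{aligned}\right.
\end{equation}
with the inlet condition $Y_2(0)=\epsin u$ and
\begin{equation}\label{eq:bc}
 Y_1(0)=0,\qquad Y_3(a)=\Kint Y_o,\qquad Y_4(b)=Y_3(b)+D_bu .
\end{equation}
Here $\lambda,\gamma,\epsin>0$, $D_b\in\R$, and
\begin{equation*}
 \Ab_1=\begin{bmatrix}\lambda&1\\0&\lambda\end{bmatrix},\quad
 \Bb_1=\begin{bmatrix}0&0\\0&-\gamma\end{bmatrix},\quad
 \Db_1=\begin{bmatrix}0\\\gamma\epsin\end{bmatrix},\quad
 \Ab_2=\begin{bmatrix}\lambda_3(x)&0\\0&\lambda_4(x)\end{bmatrix}.
\end{equation*}
The speeds are $C^1$, with $\lambda_4<0<\lambda_3$ on $[a,b]$ (strict
subcriticality). The matrix $\Bb_2$ and the columns $\Db_2,\Cb_\eta,\Cb_o$
are continuous on $[a,b]$. The rows $\Go=(G_{o,1},G_{o,2},G_{o,4})$ and
$\Kint=(K_1,K_2,-k^2)$ are constant, with $k=|\lambda_4(a)|/\lambda_3(a)$.
Nothing more about the coefficients is used before Section~\ref{sec:energy}.
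The state $X=(Y,\eta)$ lies in the Hilbert space
\begin{equation*}
 \Xs\triangleq\Hs\times\R,\qquad
 \Hs\triangleq L^2(\Om_1)\times H^1(\Om_1)\times L^2(\Om_2)\times L^2(\Om_2),
\end{equation*}
with $\|X\|^2=\|Y\|_\Hs^2+\eta^2$.

\subsection{The feedback and the closed loop}

The forwarding kernel is a pair of rows $\Lk_i$, defined on $\Om_i$. With
$\Nb_i=(N_{i,1},N_{i,2})\triangleq\Lk_i\Ab_i$ and two scalars $c$ and
$\gamma_v$, it solves
\begin{gather}
 \Nb_i'+\Lk_i\Bb_i=c\,\Lk_i\quad\text{on }\Om_i,\label{eq:syl}\\
 (N_{2,1}+N_{2,2})(b)=0,\qquad
 \gamma_v\Go+(N_{1,1},N_{1,2},-N_{2,2})(a)=N_{2,1}(a)\Kint .\label{eq:match}
\end{gather}
The linear ODE \eqref{eq:syl} gives $\Nb_2(b)=\Nb_2(a)\Pi(c)$, where $\Pi(c)$
is its transition matrix. The first and last of the four scalar conditions
\eqref{eq:match} then form a system for $\Nb_2(a)$ whose determinant is, up
to sign, $\Delta_z(c)\triangleq(1,k^2)\Pi(c)(1,1)^\top$. The other two give
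$\Nb_1(a)$. So, if $\Delta_z(c)\ne0$, there is a unique solution; it is $C^1$
and of the form $\gamma_v\Lk^0$. Let
$m_2(c)\triangleq\int_{\Om_2}\Lk_2^0\Cb_o\dd x$. If $1+m_2(c)\neq0$, take
$\gamma_v=1/(1+m_2(c))$ and set
\begin{equation*}
 \mathcal F(c)\triangleq-\int_{\Om_2}\Lk_2\Cb_\eta\dd x,\qquad
 G(c)\triangleq N_{2,2}(b)D_b-N_{1,2}(0)\epsin
 -\sum_{i}\int_{\Om_i}\Lk_i\Db_i\dd x .
\end{equation*}

\begin{assumption}[Design]\label{ass:design}
The real number $c^*$ satisfies $\Delta_z(c^*)\ne0$, $1+m_2(c^*)\ne0$,
$c^*=\mathcal F(c^*)$ and $G\triangleq G(c^*)\neq0$.
\end{assumption}

From now on $c=c^*$, so that
\begin{equation}\label{eq:moments}
 \int_{\Om_2}\Lk_2\Cb_o\dd x=1-\gamma_v,\qquad
 \int_{\Om_2}\Lk_2\Cb_\eta\dd x=-c^* .
\end{equation}
Given $\kappa>0$, the feedback is $u=\Kf\,w(X)$, where
\begin{equation*}
 w(X)\triangleq\eta-\Lk[Y],\qquad
 \Lk[Y]\triangleq\sum_i\int_{\Om_i}\Lk_iY^{(i)}\dd x,\qquad
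 \Kf\triangleq-\frac{c^*+\kappa}{G}.
\end{equation*}
Let $\mathcal D$ be the set of $X\in\Xs$ with $Y_1,Y_3,Y_4\in H^1$ and
$Y_2\in H^2$ that satisfy \eqref{eq:bc} with $u=Y_2(0)/\epsin$, and
\begin{equation}\label{eq:compat}
 \lambda Y_2'(0)=\kappa Y_2(0).
\end{equation}
The closed-loop operator $\Ac_{cl}$ of \cite{AABV} acts by \eqref{eq:plant}
with $u=\Kf w(X)$. Its state space and its domain are
\begin{equation*}
 \Hs_{cl}\triangleq\{X\in\Xs:\ Y_2(0)=\epsin\Kf\,w(X)\},\qquad
 D(\Ac_{cl})=\mathcal D\cap\Hs_{cl}.
\end{equation*}

\subsection{The small-gain condition and the theorem}

For positive $p_1,p_2,p_{2x},p_3,p_4,\mu_1,\mu_2$, let
\begin{gather*}
 \Wb_1\triangleq e^{-2\mu_1x}\mathrm{diag}(p_1,p_2),\qquad
 \Wb_2=\Pb\triangleq\mathrm{diag}
 \bigl(p_3e^{-2\mu_2(x-a)},p_4e^{2\mu_2(x-b)}\bigr),\\
 \Vc(Y)\triangleq\sum_i\int_{\Om_i}Y^{(i)\top}\Wb_iY^{(i)}\dd x
 +p_{2x}\int_{\Om_1}e^{-2\mu_1x}(Y_2')^2\dd x,\\
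 J_\Lk\triangleq\sum_i\int_{\Om_i}\Lk_i\Wb_i^{-1}\Lk_i^\top\dd x,\qquad
 \Qb\triangleq-(\Pb\Ab_2)'-\Pb\Bb_2-\Bb_2^\top\Pb .
\end{gather*}
Let $\bar\alpha$ be the largest number such that $\Qb-\bar\alpha\Pb$ is
positive semidefinite on $[a,b]$. We write
$\langle Z,\tilde Z\rangle_\Pb=\int_{\Om_2}Z^\top\Pb\tilde Z\dd x$, with norm
$\|\cdot\|_\Pb$. For $\nu_i,\nu_b>0$, let
\begin{gather*}
 d_j\triangleq p_j\lambda e^{-2\mu_1a}
 -2(1+\nu_i^{-1})p_3\lambda_3(a)K_j^2,\qquad j=1,2,\\
 d_4\triangleq p_4e^{-2\mu_2\ell}|\lambda_4(a)|-(1+\nu_i)p_3\lambda_3(a)k^4,\\
 a_\eta\triangleq-c^*+\sqrt{J_\Lk}\,\|\Cb_\eta\|_\Pb,\qquad
 a_o\triangleq\|\Cb_o\|_\Pb^2\sum_{j=1,2,4}G_{o,j}^2/d_j .
\end{gather*}

\begin{assumption}[Small gain]\label{ass:sg}
For some choice of these parameters, $d_1,d_2,d_4>0$,
\begin{equation}\label{eq:sg}
 (1+\nu_b)p_4|\lambda_4(b)|<p_3e^{-2\mu_2\ell}\lambda_3(b)
 \qquad\text{and}\qquad a_\eta+a_o<\bar\alpha .
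\end{equation}
\end{assumption}

Assumptions~\ref{ass:design} and~\ref{ass:sg} are Assumptions~16 and~15 of
\cite{AABV}, with the requirements that we do not need left out. In
particular, items (i) and (ii) below do not require the dissipation
assumption \cite[Assumption~11]{AABV}.

\begin{theorem}[{\cite[Theorem~18]{AABV}}]\label{thm:main}
Let Assumption~\ref{ass:design} hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=2pt]
\item The operator $\Ac_{cl}$ generates a $C_0$-semigroup on $\Hs_{cl}$. Each
$X_0\in D(\Ac_{cl})$ is the initial value of a unique strong solution
$X\in C^1(\R_+;\Hs_{cl})$.
\item Along every strong or mild solution, $w(t)=e^{-\kappa t}w(0)$,
$u(t)=\Kf e^{-\kappa t}w(0)$ and, for any choice of the weights,
\begin{equation*}
 |\eta(t)|\le e^{-\kappa t}|w(0)|+\sqrt{J_\Lk\Vc(Y(t))}.
\end{equation*}
\item Let Assumption~\ref{ass:sg} hold too, and let
$0<\beta<\min(\bar\alpha-a_\eta-a_o,\,2\kappa)$. There is $C>0$ such that
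every strong or mild solution satisfies
\begin{equation}\label{eq:GES}
 \|Y(t)\|_\Hs^2+\eta(t)^2\le Ce^{-\beta t}
 \bigl(\|Y(0)\|_\Hs^2+\eta(0)^2\bigr),\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof uses two textbook facts \cite[Sections~1.2, 1.4 and~4.1]{Pazy}.
\begin{enumerate}[label=(S\arabic*),leftmargin=2.8em,itemsep=2pt]
\item \emph{Lumer--Phillips.} A densely defined operator $\Ac$ on a real
Hilbert space generates a $C_0$-semigroup if
$\langle\Ac X,X\rangle\le\omega\|X\|^2$ on its domain and $s-\Ac$ is onto for
some $s>\omega$.
\item If $\Ac$ generates a $C_0$-semigroup $S$, its domain is dense and, for
$X_0\in D(\Ac)$, $S(t)X_0$ is the unique strong solution of $\dot X=\Ac X$,
$X(0)=X_0$. The restriction of $S$ to a closed invariant subspace
$\mathcal Y$ is a $C_0$-semigroup; by the definition of a generator, it is
generated by $\Ac$ on $D(\Ac)\cap\mathcal Y$.
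\end{enumerate}

\section{Well-posedness}
\label{sec:wp}

\subsection{The plant with an exponential input}

We set the feedback aside and read the inlet condition as a definition:
$u(X)\triangleq Y_2(0)/\epsin$ is a bounded functional on $\Xs$. Let
$\Ac:\mathcal D\to\Xs$ be the right-hand side of \eqref{eq:plant} with
$u=u(X)$. At $x=0$, the second component of $\Ac X$ equals $-\lambda Y_2'(0)$,
so \eqref{eq:compat} says that
\begin{equation}\label{eq:udot}
 u(\Ac X)=-\kappa\,u(X).
\end{equation}

\begin{lemma}[Generation]\label{lem:gen}
The operator $\Ac$ generates a $C_0$-semigroup $S$ on $\Xs$.
\end{lemma}

\begin{proof}
We apply (S1) with an equivalent inner product.

\emph{Step 1: an energy estimate.} Let $U\triangleq(Y_1,Y_2',Y_3,Y_4)$ and
$\lambda_1=\lambda_2=\lambda$. The map $X\mapsto(U,u,\eta)$ is an isomorphism
of $\Xs$ onto $L^2(\Om_1)^2\times L^2(\Om_2)^2\times\R^2$. For
$X\in\mathcal D$, it sends $\Ac X$ to
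\begin{equation*}
 \bigl((-\lambda_jU_j'+F_j)_{1\le j\le4},\ -\kappa u,\ \Go Y_o\bigr),
\end{equation*}
where $F_1=-U_2$, $F_2=-\gamma U_2$, and $F_3,F_4$ collect the terms without
derivative in the second line of \eqref{eq:plant}. The inflow and outflow
traces are
\begin{equation*}
 U_{\rm in}\triangleq\bigl(U_1(0),U_2(0),U_3(a),U_4(b)\bigr),\qquad
 U_{\rm out}\triangleq\bigl(U_1(a),U_2(a),U_3(b),U_4(a)\bigr).
\end{equation*}
Since $|Y_2(0)|+|Y_2(a)|\le C\|X\|$, conditions \eqref{eq:bc} and
\eqref{eq:compat} give a constant $M\geq1$ with
\begin{equation*}
 |U_{\rm in}|+\|F\|_{L^2}+|\Go Y_o|\le M\bigl(\|X\|+|U_{\rm out}|\bigr).
\end{equation*}
Let $\pi_j$ be the affine function equal to $1/(4M^2)$ at the inflow end of
$U_j$ and to $1$ at its outflow end. Then
$\|X\|_*^2\triangleq\sum_j\int\pi_j|\lambda_j|^{-1}U_j^2\dd x+u^2+\eta^2$
defines an equivalent Hilbert norm. Integration by parts and Young's
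inequality give, for some $\omega$,
\begin{equation}\label{eq:diss}
\begin{aligned}
 2\langle\Ac X,X\rangle_*
 &\le\frac{|U_{\rm in}|^2}{4M^2}-|U_{\rm out}|^2
   +C\|X\|\bigl(\|X\|+|U_{\rm out}|\bigr)\\
 &\le-\tfrac12|U_{\rm out}|^2+C\|X\|\bigl(\|X\|+|U_{\rm out}|\bigr)
 \le2\omega\|X\|_*^2 .
\end{aligned}
\end{equation}

\emph{Step 2: five equations in five unknowns.} Fix $s>\omega$, and consider
$(s-\Ac)X=\tilde X$ with $\tilde X=(\tilde Y,\tilde\eta)\in\Xs$. Prescribe
\begin{equation*}
 \zeta\triangleq\bigl(Y_1(0),Y_2(0),Y_3(a),Y_4(a),\eta\bigr)\in\R^5 .
\end{equation*}
This fixes $u$, so the equations on $\Om_1$ are a linear initial value
problem in $x$. It determines $Y_2\in H^2$, because $\tilde Y_2\in H^1$, and
then $Y_1\in H^1$. Now $Y_o$ is known, and the equations on $\Om_2$ determine
$Y^{(2)}\in H^1$ in the same way. The resulting $X$ is linear in
$(\zeta,\tilde X)$.

Five scalar conditions remain: \eqref{eq:bc}, \eqref{eq:compat} and
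$s\eta-\Go Y_o=\tilde\eta$. They form a square linear system for $\zeta$,
whose matrix does not depend on $\tilde X$. A vector $\zeta$ in its kernel
gives $X\in\mathcal D$ with $\Ac X=sX$. Then $X=0$ by \eqref{eq:diss}, so
$\zeta=0$. The matrix is therefore invertible, and $s-\Ac$ is onto.

Finally, if $\tilde X=(s-\Ac)X$ is orthogonal to $\mathcal D$, then
$0=\langle\tilde X,X\rangle_*\ge(s-\omega)\|X\|_*^2$, so $\tilde X=0$. Thus
$\mathcal D$ is dense.
\end{proof}

\subsection{The closed loop as an invariant hyperplane}

\begin{lemma}[Forwarding identity]\label{lem:fwd}
For $X\in\mathcal D$, $w(\Ac X)=c^*w(X)+G\,u(X)$.
\end{lemma}

\begin{proof}
Integrate by parts and use \eqref{eq:syl} and \eqref{eq:moments}:
\begin{equation*}
 w(\Ac X)=c^*w(X)-u\sum_i\int_{\Om_i}\Lk_i\Db_i\dd x
 +\gamma_v\Go Y_o+\bigl[\Nb_1Y^{(1)}\bigr]_0^a+\bigl[\Nb_2Y^{(2)}\bigr]_a^b .
\end{equation*}
By \eqref{eq:bc} and \eqref{eq:match}, the terms at $a$ cancel
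$\gamma_v\Go Y_o$, the term at $b$ is $N_{2,2}(b)D_bu$, and the term at $0$
is $-N_{1,2}(0)\epsin u$. The coefficients of $u$ add up to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $h\triangleq u-\Kf w$, so that $\Hs_{cl}=\ker h$. By \eqref{eq:udot},
Lemma~\ref{lem:fwd} and $\Kf G=-c^*-\kappa$,
\begin{equation*}
 h(\Ac X)=-\kappa u-\Kf(c^*w+Gu)=c^*h(X),\qquad X\in\mathcal D .
\end{equation*}
Hence $h(S(t)X)=e^{c^*t}h(X)$ on $\mathcal D$, and by density on $\Xs$. So
$\Hs_{cl}$ is closed and invariant. On $\mathcal D\cap\Hs_{cl}$ we have
$\Ac=\Ac_{cl}$, and (S2) gives (i).

On $D(\Ac_{cl})$, Lemma~\ref{lem:fwd} reads $w(\Ac X)=-\kappa w(X)$. Thus
$w(t)=e^{-\kappa t}w(0)$ along strong solutions, and by density along mild
ones. The rest of (ii) follows from $u=\Kf w$, $\eta=w+\Lk[Y]$ and the
Cauchy--Schwarz bound $\Lk[Y]^2\le J_\Lk\Vc(Y)$.
\end{proof}

\section{Exponential stability}
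\label{sec:stab}

\subsection{Reduction to the bed}

We call \emph{bed solution} a strong solution of the closed loop with
$w\equiv0$ and $Y^{(1)}\equiv0$. For such a solution $u\equiv0$, and
$Z\triangleq Y^{(2)}$ satisfies $\eta=\int_{\Om_2}\Lk_2Z\dd x$ and
\begin{equation}\label{eq:bed}
\begin{gathered}
 \partial_tZ+\Ab_2\partial_xZ=\Bb_2Z+\Cb_\eta\eta+\Cb_o\dot\eta,\\
 \dot\eta=G_{o,4}Y_4(a),\qquad Y_3(a)=-k^2Y_4(a),\qquad Y_4(b)=Y_3(b).
\end{gathered}
\end{equation}

\begin{lemma}[Reduction]\label{lem:red}
Suppose that, for some $C,\alpha>0$, all bed solutions satisfy
$\|X(t)\|^2\le Ce^{-\alpha t}\|X(0)\|^2$. Then \eqref{eq:GES} holds for every
$\beta<\min(\alpha,2\kappa)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the hyperplane $w=0$.} By (ii), the closed subspace
$\Hs_0\triangleq\Hs_{cl}\cap\ker w$ is invariant. Along a strong solution in
$\Hs_0$ we have $u\equiv0$, so
\begin{equation*}
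 (\partial_t+\lambda\partial_x)Y_2=-\gamma Y_2,\qquad
 (\partial_t+\lambda\partial_x)Y_1=-\partial_xY_2,\qquad Y^{(1)}(t,0)=0 .
\end{equation*}
Both functions are $H^1$ in $(t,x)$ on bounded time intervals, so we may
integrate along characteristics. The first equation gives $Y_2=0$ in the
region $x<\lambda t$, and the second then gives $Y_1=0$ there. From the time
$a/\lambda$ on, the solution is thus a bed solution. As $S$ is bounded on
$[0,a/\lambda]$,
\begin{equation}\label{eq:H0}
 \|S(t)X\|\le Ce^{-\alpha t/2}\|X\|
\end{equation}
for $X\in\mathcal D\cap\Hs_0$. This set is dense in $\Hs_0$ by (S2), so
\eqref{eq:H0} holds on $\Hs_0$.

\emph{Step 2: the remaining direction.} If $\Hs_0=\Hs_{cl}$, we are done.
Otherwise, by density, there is $\phi\in D(\Ac_{cl})$ with $w(\phi)=1$. Then
$\psi\triangleq(\Ac_{cl}+\kappa)\phi$ lies in $\Hs_0$, and
\begin{equation*}
 S(t)\phi=e^{-\kappa t}\phi+\int_0^te^{-\kappa(t-\tau)}S(\tau)\psi\dd\tau .
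\end{equation*}
By \eqref{eq:H0}, $\|S(t)\phi\|\le C(1+t)e^{-\min(\alpha/2,\kappa)t}$. Every
$X\in\Hs_{cl}$ is the sum of $w(X)\phi$ and of an element of $\Hs_0$, both of
norm at most $C\|X\|$. This gives \eqref{eq:GES}.
\end{proof}

\subsection{Decay in the bed}
\label{ssec:bed}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take a bed solution, and let $V\triangleq\|Z\|_\Pb^2$ and
$l\triangleq\Pb^{-1}\Lk_2^\top$. Then $\eta=\langle l,Z\rangle_\Pb$, so $V$
is equivalent to $\|X\|^2$. By \eqref{eq:bed},
\begin{equation*}
 \dot V=-\int_{\Om_2}Z^\top\Qb Z\dd x-\bigl[Z^\top\Pb\Ab_2Z\bigr]_a^b
 +2G_{o,4}Y_4(a)\langle\Cb_o,Z\rangle_\Pb
 +2\eta\langle\Cb_\eta,Z\rangle_\Pb .
\end{equation*}
The first term is at most $-\bar\alpha V$. The second is at most
$-d_4Y_4(a)^2$, by the boundary conditions and the first inequality of
\eqref{eq:sg}. Completing the square in $Y_4(a)$, the second and third
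together are at most $G_{o,4}^2d_4^{-1}\|\Cb_o\|_\Pb^2V\le a_oV$.

For the last term, expanding the square shows that
$\|2\eta Z-Vl\|_\Pb=V\|l\|_\Pb$; this is the reflection behind Buzano's
inequality. Moreover $\|l\|_\Pb^2\le J_\Lk$, and
$\langle\Cb_\eta,l\rangle_\Pb=-c^*$ by \eqref{eq:moments}. By the
Cauchy--Schwarz inequality,
\begin{equation*}
 2\eta\langle\Cb_\eta,Z\rangle_\Pb
 =-c^*V+\langle\Cb_\eta,2\eta Z-Vl\rangle_\Pb\le a_\eta V .
\end{equation*}
Hence $\dot V\le-(\bar\alpha-a_\eta-a_o)V$, and Lemma~\ref{lem:red} applies.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Stability without the small-gain condition}
\label{sec:energy}

Lemma~\ref{lem:red} accepts any proof of decay for \eqref{eq:bed}. We give a
second one, which uses the physical form of the coefficients.

\subsection{The coefficients of the bed}

The model of \cite{AABV}, for the solid fraction $\epss$ and the solid flux
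$f_s$, is
\begin{equation*}
 \partial_t\epss+\partial_zf_s=0,\qquad
 \partial_tf_s+\partial_z\bigl(f_s^2/\epss+\sigma_e(\epss)\bigr)
 =K\epss-\Rc(\epss)(f_s-\epss v_m),
\end{equation*}
where $K>0$, $v_m=v_m^*+u$ and, in the bed, $\sigma_e\in C^2$ and
$\Rc\in C^1$. The stationary profile has a constant flux $f_s^*>0$ and a jump
$[\epss^*]>0$ at $a$. On $[a,b]$, with the constitutive laws evaluated at
$\epss^*$, let
\begin{gather*}
 v\triangleq f_s^*/\epss^*>0,\qquad c_s\triangleq\sqrt{\sigma_e'},\qquad
 q\triangleq c_s^2-v^2>0,\\
 \Gamma\triangleq\epss^*\bigl(K-\Rc\,(v-v_m^*)\bigr),\qquad
 g\triangleq K-\Rc'\epss^*(v-v_m^*)+\Rc v_m^* .
\end{gather*}
The profile satisfies $q\,\partial_x\epss^*=\Gamma$ and $v(b)=v_m^*$. It
follows that $\Gamma'=g\,\partial_x\epss^*=(g/q)\Gamma$ and
$\Gamma(b)=K\epss^*(b)>0$. Hence $\Gamma>0$ on $[a,b]$.

The speeds are $\lambda_{3,4}=v\pm c_s$. With
\begin{equation*}
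 A\triangleq\begin{bmatrix}0&1\\q&2v\end{bmatrix},\quad
 B\triangleq\begin{bmatrix}0&0\\g&-\Rc\end{bmatrix},\quad
 \Tb\triangleq\begin{bmatrix}1&1\\\lambda_3&\lambda_4\end{bmatrix},\quad
 \rb\triangleq\Tb^{-1}\begin{bmatrix}\Gamma/q\\0\end{bmatrix},
\end{equation*}
the coefficients of \cite[Section~3]{AABV} can be written as
\begin{gather*}
 \Ab_2=\Tb^{-1}A\Tb,\qquad \Bb_2=\Tb^{-1}\bigl(B\Tb-(A\Tb)'\bigr),\\
 \Cb_\eta=-\frac{\Ab_2\rb}{\ell},\qquad \Cb_o=\frac{b-x}{\ell}\,\rb,\qquad
 G_{o,4}=\frac{\lambda_4(a)-k^2\lambda_3(a)}{[\epss^*]}.
\end{gather*}

\subsection{An energy criterion}

\begin{proposition}[Energy criterion]\label{prop:energy}
Let Assumption~\ref{ass:design} hold, and suppose that
\begin{equation}\label{eq:crit}
 f_s^*\,(v-v_m^*)\,\Rc'\le c_s^2\,\Rc\qquad\text{on }[a,b].
\end{equation}
Then \eqref{eq:GES} holds for some $C,\beta>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:red}, it suffices to consider bed solutions.

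\emph{Step 1: the good unknown.} We have
$(A\Tb\rb)'=(0,\Gamma')^\top=B\Tb\rb$, that is, $\Ab_2\rb'=\Bb_2\rb$. Hence
$\Ab_2\Cb_o'-\Bb_2\Cb_o=\Cb_\eta$, and $\hat Z\triangleq Z-\eta\Cb_o$ solves
$\partial_t\hat Z+\Ab_2\partial_x\hat Z=\Bb_2\hat Z$. In terms of
$(\rho,f)^\top\triangleq\Tb\hat Z$, system \eqref{eq:bed} becomes
\begin{equation}\label{eq:good}
\begin{gathered}
 \partial_t\rho+\partial_xf=0,\qquad
 \partial_tf+\partial_x(q\rho+2vf)=g\rho-\Rc f,\\
 f=[\epss^*]\dot\eta\ \text{ and }\ q\rho+2vf=-\Gamma\eta\ \text{ at }a,
 \qquad f=v\rho\ \text{ at }b .
\end{gathered}
\end{equation}

\emph{Step 2: the energy.} Since $\Gamma'=(g/q)\Gamma$, these equations give
\begin{equation*}
 \partial_t\frac{q\rho^2+f^2}{2\Gamma}+\partial_x\frac{f(q\rho+vf)}{\Gamma}
 =-\frac{\delta f^2}{\Gamma},\qquad \delta\triangleq\Rc+v'+\frac{vg}{q}.
\end{equation*}
From $v'=-v\Gamma/(q\epss^*)$ we get $q\delta=c_s^2\Rc-f_s^*(v-v_m^*)\Rc'$,
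so $\delta\ge0$ by \eqref{eq:crit}. The energy
\begin{equation*}
 E\triangleq\int_a^b\frac{q\rho^2+f^2}{2\Gamma}\dd x
 +\frac{[\epss^*]}{2}\,\eta^2
\end{equation*}
is equivalent to $\|\hat Z\|_{L^2}^2+\eta^2$, and so to $\|X\|^2$. By the
boundary conditions of \eqref{eq:good}, there is $c_0>0$ such that
\begin{equation*}
 \dot E\le-\frac{vf^2}{\Gamma}(a)-\frac{vc_s^2\rho^2}{\Gamma}(b)
 \le-c_0|\hat Z(b)|^2 .
\end{equation*}

\emph{Step 3: strict decay.} Let
$n\triangleq1+2\max_{[a,b]}\|\Ab_2^{-1}\Bb_2\|$ and
$\Theta\triangleq-\int_a^be^{nx}\hat Z^\top\Ab_2^{-1}\hat Z\dd x$. Then
$|\Theta|\le CE$ and
\begin{align*}
 \dot\Theta&=\bigl[e^{nx}|\hat Z|^2\bigr]_a^b
 -\int_a^be^{nx}\bigl(n|\hat Z|^2+2\hat Z^\top\Ab_2^{-1}\Bb_2\hat Z\bigr)\dd x\\
 &\le e^{nb}|\hat Z(b)|^2-|\hat Z(a)|^2-\|\hat Z\|_{L^2}^2 .
\end{align*}
By \eqref{eq:good}, $|\eta|\le C|\hat Z(a)|$. For small $\theta>0$, the
functional $E+\theta\Theta$ is therefore equivalent to $E$, and its
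derivative is at most $-\theta E/C$. So it decays exponentially.
\end{proof}

\subsection{An illustrative example}

In \cite[Section~6]{AABV}, the drag in the bed is proportional to
$\epss/(1-\epss)$. Condition \eqref{eq:crit} then reads
$v(v-v_m^*)\le(1-\epss^*)c_s^2$, and it holds whenever
\begin{equation*}
 (v/c_s)^2\le1-\epss^*\qquad\text{on }[a,b].
\end{equation*}
For the polystyrene bed considered there, the reported values are
$v/c_s\approx2.6\times10^{-4}$ and $\epss^*\approx0.55$. The two sides are
about $7\times10^{-8}$ and $0.45$.

\section{Conclusion}
\label{sec:conclusion}

The closed loop of \cite{AABV} is triangular. The scalar $w$ decays at the
rate $\kappa$, the free-settling zone forgets its initial state in finite
time, and the bed is driven by both. Using this structure, the stabilization
theorem follows from one rough estimate for existence and one decay estimate
in the bed. It holds for every rate $\beta$ that the original proof reaches,
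although we do not compute the constant $C$.
Proposition~\ref{prop:energy} gives a second sufficient condition for
stability; we do not claim that either condition implies the other. Both
results are about the linearized system, and neither settles the stability of
the nonlinear closed loop.

\end{document}
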